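# Automorphism groups of random substitution subshifts without recognisability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fokkink, Rust and Salo proved that the automorphism group of a non-degenerate, primitive, compatible, recognisable random substitution subshift contains the automorphism group of a full shift and an infinite simple group. We prove the first conclusion without any recognisability assumption, for all geometrically compatible substitutions, and we determine the centre and the amenable radical. We extend the second conclusion to all aperiodic injective substitutions in their class. We also show that it can fail without injectivity, which answers one of their questions.

## 1. Introduction

A *random substitution* $\theta$ on a finite alphabet $A$ assigns to each letter a finite non-empty set of non-empty words. It extends to words by $\theta(a_1\cdots a_n)=\theta(a_1)\cdots\theta(a_n)$, and to sets by taking unions. It also extends to bi-infinite sequences, with the image of coordinate $0$ starting at position $0$.

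A word is *legal* if it is a factor of a word in some $\theta^n(a)$. The subshift $X=X_\theta$ consists of the sequences all of whose factors are legal. We write $S$ for the shift and put $\Gamma=\operatorname{Aut}(\{0,1\}^{\mathbb Z})$. The group $\Gamma$ contains non-abelian free groups [BLR] and the automorphism group of every full shift [KR].

The substitution $\theta$ is:

- *primitive* if, for some $p$ and all $a,b\in A$, the letter $a$ occurs in a word of $\theta^p(b)$;
- *non-degenerate* if some $\theta(a)$ has at least two elements;
- *compatible* if, for each $a$, all words of $\theta(a)$ have the same Parikh vector;
- *geometrically compatible* [GM] if there are $\lambda>1$ and $\ell:A\to(0,\infty)$, extended additively to words, with $\ell(u)=\lambda\ell(a)$ for all $u\in\theta(a)$;
- *injective* if $\theta(y)\cap\theta(y')=\emptyset$ for distinct $y,y'\in X$.

For primitive non-degenerate $\theta$, geometric compatibility follows from compatibility, and also from having constant length at least $2$. A compatible $\theta$ is *recognisable* if each $x\in X$ lies in $S^k\theta(y)$ for a unique pair $(y,k)$ with $y\in X$ and $0\le k<|\theta(y_0)|$.

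### Previous results

To my knowledge, the best results for these systems are those of Fokkink, Rust and Salo [FRS]. For primitive, compatible, non-degenerate $\theta$ they prove the following.

1. If $\theta$ is recognisable, then $\operatorname{Aut}(X)$ contains $\Gamma$ and an infinite simple group.
2. If $\theta$ has constant length, pairwise disjoint images of letters, and a recognisable word, then $\operatorname{Aut}(X)$ contains $\Gamma$.

Neither result covers the random Fibonacci substitution $a\mapsto\{ab,ba\}$, $b\mapsto\{a\}$. They ask whether the centre is always $\langle S\rangle$. They also ask whether an aperiodic primitive compatible example can have an automorphism group that is residually finite, or that has no infinite simple subgroup.

For other subshifts, embeddings of $\Gamma$ and versions of Ryan's theorem [Ry] on the centre are known under strong irreducibility [BCR]. The amenable radical is known for full shifts [FST] and transitive sofic shifts [Y]. Dymek, Haque and Kasjan [DHK] embed $\Gamma$ given suitable exchangeable words in a periodic point. All these settings have periodic points, which the random Fibonacci subshift does not. Salo [Sa] shows that $\operatorname{Aut}(Y\times\{0,1\}^{\mathbb Z})$ is not residually finite when periodic points are not dense in $Y$.

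### New results

**Theorem A.** *Let $\theta$ be primitive, geometrically compatible and non-degenerate.*

1. *$\operatorname{Aut}(X)$ contains a copy of $\Gamma$.*
2. *Every normal subgroup of $\operatorname{Aut}(X)$ not contained in $\langle S\rangle$ contains a copy of $[\Gamma,\Gamma]$. Hence the centre and the amenable radical both equal $\langle S\rangle$.*

Non-degeneracy is necessary, because primitive deterministic substitutions have virtually cyclic automorphism groups [CK, DDMP]. So for primitive geometrically compatible $\theta$, the group $\operatorname{Aut}(X)$ either is virtually cyclic or contains $\Gamma$.

**Theorem B.** *Let $\theta$ be primitive, non-degenerate and injective, and either compatible or of constant length at least $2$. The following are equivalent:*

1. *$X$ has no periodic point;*
2. *$\operatorname{Aut}(X)$ contains an infinite simple group;*
3. *$\operatorname{Aut}(X)$ is not residually finite.*

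Recognisable substitutions are injective and aperiodic, so this contains the simple subgroup theorem of [FRS]. Constant-length substitutions with disjoint images of letters are also injective. In particular, the aperiodic example $a\mapsto\{abaa,aaba\}$, $b\mapsto\{abab,baba\}$, left open in [FRS], has an infinite simple group of automorphisms.

**Theorem C.** *There is a primitive, compatible, non-degenerate random substitution on six letters whose subshift has no periodic point and has a residually finite automorphism group.*

The main step towards Theorem A is to find two words that can be exchanged in every context. Positive entropy alone does not suffice for this purpose: some $\mathscr B$-free shifts have positive entropy and only shifts as automorphisms (see [DHK]). We combine a Baire argument, an arithmetic separation of cutting points, and counting.

## 2. Preliminaries

Throughout, $\theta$ is primitive, geometrically compatible and non-degenerate, and $d=|A|$. An *$n$-tile of type $a$* is a word of $\theta^n(a)$. Let $M_n$ be the largest length of an $n$-tile. The smallest length tends to infinity with $n$.

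An *$n$-parse* of $x$ is a decomposition of $x$ into $n$-tiles whose types spell a point of $X$. Its *cuts* are the starting positions of its tiles. Thus $\theta^n(X)$ is the set of points having an $n$-parse with a cut at $0$. We use three elementary facts (compare [RS]).

**(F1)** Given a legal word $w$, for all large $n$ there are $n$-tiles of every type containing $w$. This follows from primitivity.

**(F2)** Every $x\in X$ has an $n$-parse, and $\theta^n(X)$ is closed. This follows from (F1) and compactness. An $n$-parse refines to a $j$-parse for $j<n$. Replacing tiles of a parse by tiles of the same types gives a point of $X$.

**(F3)** There is $q$ with $\#\theta^q(a)\ge2$ for all $a$. We fix such a $q$. The starting position and type of an $n$-tile in a sequence determine its end, because they determine its $\ell$-length.

It follows that $X$ is transitive and has positive entropy, and that each legal word occurs with bounded gaps in some point. We can also *insert* any legal word into a point, arbitrarily far to the right, by replacing one large tile. This keeps everything to the left of that tile and at most shifts the right tail.

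Two legal words of equal length are *exchangeable* if replacing an occurrence of either one by the other, in any point of $X$, gives a point of $X$. This is an equivalence relation, and it is preserved by adding the same legal context to both words.

## 3. Exchangeable words exist

**Lemma 1.** *For every $n$ there is a legal word $lr$ such that every $x\in X$ with $x[-|l|,|r|)=lr$ lies in $\theta^n(X)$.*

*Proof.* Finitely many shifts of the closed set $\theta^n(X)$ cover $X$. So this set has non-empty interior in $X$. ∎

Such a point may have many other parses. We shall only use those with a cut at $0$.

**Lemma 2.** *For every $K$ there is $n$ such that*
$$\ell(s)\ne\lambda^n\bigl(\ell(v')-\ell(v)\bigr)$$
*whenever $0<|s|<K$ and $v,v'$ are legal or empty.*

*Proof.* Choosing one word in each $\theta(a)$ shows that $\lambda$ is an eigenvalue of an integer matrix, hence an algebraic integer. Averaging the Parikh vectors over each $\theta(a)$ gives a primitive rational matrix with Perron eigenvector $\ell$. After scaling, the numbers $\ell(a)$ are therefore algebraic integers in $\mathbb Q(\lambda)$.

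There are finitely many words $s$ to consider, and each has $\ell(s)\neq0$. Let $\operatorname{Nm}$ be the norm of $\mathbb Q(\lambda)$.

If $|\operatorname{Nm}\lambda|\ge2$, equality would make the non-zero integer $\operatorname{Nm}\ell(s)$ divisible by $(\operatorname{Nm}\lambda)^n$. This is impossible for large $n$.

If $|\operatorname{Nm}\lambda|=1$, there is an embedding $\iota:\mathbb Q(\lambda)\to\mathbb C$ with $|\iota\lambda|<1$. As in the Dumont–Thomas expansion, every prefix of an $m$-tile, $m\geq 1$, has the form $u_{m-1}\cdots u_0$ with $u_i\in\theta^i(p_i)$ and $|p_i|\le M_1$. Its $\ell$-length is $\sum_i\lambda^i\ell(p_i)$. Hence $\iota\ell$ is bounded on prefixes of tiles, and therefore on all legal words. Equality would give $0<|\iota\ell(s)|\le C|\iota\lambda|^n$ for a constant $C$. This too is impossible for large $n$. ∎

**Proposition 3.** *There are two distinct exchangeable words.*

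*Proof.* Put $\varepsilon=(\log2)/(2M_q)$, and choose $K$ with
$$\sum_{g\ge K}2^d(g+1)^de^{-\varepsilon g}\le\tfrac12. \tag{1}$$
Take $n$ from Lemma 2, and then $lr$ from Lemma 1. For large $N$, let $\mathcal W_N$ be the set of words $w$ of length $N$ such that $w$ begins with $r$ and $lw$ is legal.

Take a point containing $lr$ and a $q$-parse of it. Resample the first $\lfloor(N-|r|)/M_q\rfloor-1$ complete tiles after $r$. By (F3), distinct choices give distinct elements of $\mathcal W_N$. Thus
$$\#\mathcal W_N\ge c\,e^{2\varepsilon N}$$
with $c>0$ independent of $N$.

For $w\in\mathcal W_N$, let $0=c_0<\dots<c_m$ be the lengths of those prefixes of $w$ that belong to $\theta^n(v)$ for some legal or empty $v$. By Lemma 2, $c_{i+1}-c_i\ge K$. The *signature* of $w$ consists of its last $M_n$ letters together with the following data for each $i<m$:

- the Parikh vector of $w[c_i,c_{i+1})$;
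- the set of letters $a$ such that $w[c_i,c_j)\in\theta^n(a)$ for some $j$.

Give such a sequence of data the weight $e^{-\varepsilon c_m}$, which is at least $e^{-\varepsilon N}$. By (1), the total weight of all possible sequences is at most $\sum_m2^{-m}=2$. So there are at most $2d^{M_n}e^{\varepsilon N}$ signatures. For large $N$, two distinct words $w,w'\in\mathcal W_N$ have the same signature.

We show that $lw$ and $lw'$ are exchangeable. Suppose $x[-|l|,N)=lw$. By Lemma 1, $x$ has an $n$-parse with a cut at $0$. All its cuts in $[0,N]$ are among the $c_i$.

If $w[c_i,c_j)$ is a tile of type $a$ in this parse, then $w'[c_i,c_{j'})\in\theta^n(a)$ for some $j'$. Both words have $\ell$-length $\lambda^n\ell(a)$, so the recorded Parikh vectors force $j'=j$. After the last cut in $[0,N]$, fewer than $M_n$ letters of $w$ remain, and $w'$ agrees with $w$ there.

Replacing $w$ by $w'$ therefore only replaces tiles by tiles of the same types, and the result lies in $X$. The argument is symmetric in $w$ and $w'$. ∎

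Using a legal word with two disjoint occurrences of one of these words, we obtain a set $V$ of four pairwise exchangeable words. Let $k$ be their length.

## 4. Proof of Theorem A

Suppose that points $x_v\in X$, for $v\in V$, agree outside $[0,k)$ and satisfy $x_v[0,k)=v$. Given $N$, define
$$P(z)=\{i: z[i-N,i+k+N)=x_v[-N,k+N)\text{ for some }v\in V\}.$$
For $i\in P(z)$, call $[i-N,i+k+N)$ a *frame* of $z$ and $[i,i+k)$ its *slot*.

**Lemma 4.** *Let $u$ be a legal word. Let $f\in\operatorname{Aut}(X)$, with $f$ and $f^{-1}$ of radius at most $\rho$. The points $x_v$ can be chosen to contain $u$ in $[k,\infty)$, and so that for all large $N$ and all $z\in X$:*

*(a) distinct elements of $P(z)$ are at distance at least $N+k$;*

*(b) if $f\notin\langle S\rangle$, then $P(z)$ and $P(fz)$ are at distance at least $N+k+\rho$.*

*Proof.* Choose one $j$-tile of each type. Let $X_0\subset X$ be the non-empty subshift of points that are concatenations of these tiles. Its entropy tends to $0$ as $j\to\infty$. For large $j$, there is therefore a legal word $t$ occurring in neither $X_0$ nor $fX_0$. If $x$ arises from a point of $X_0$ by finitely many insertions, then $t$ occurs only finitely often in $x$ and in $fx$.

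Starting from a point of $X_0$, make the following insertions, each far to the right of the previous ones.

1. Insert $t$, and a word forcing an occurrence of $t$ in the $f$-image. This fixes the positions $i_0$ and $i_1$ of the leftmost $t$ in the point and in its image. Put $s=i_0-i_1$.
2. If $f\notin\langle S\rangle$, insert a word on which the local rules of $f$ and $S^s$ disagree.
3. Insert a word of $V$, then $u$, then $t$.

Shift so that the word of $V$ occupies $[0,k)$, and exchange it to obtain the points $x_v$. Each $x_v$ contains $t$ in $(-\infty,-2\rho)$ and in $[k+2\rho,\infty)$. Choose $R$ so that all occurrences of $t$ in all the points $x_v$ and $fx_v$ lie in $[-R,R]$.

Let $N\ge R+\rho$. Suppose $i\in P(z)$, $i'\in P(fz)$ and $|i-i'|<N+k+\rho$. On $[i-N+\rho,i+k+N-\rho)$, the point $fz$ is a translate of some $fx_v$. This interval contains an occurrence of $t$ from the frame at $i'$: the left one if $i'\ge i$, and the right one otherwise. Hence $|i-i'|\le2R$.

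If this happens for infinitely many $N$, then $fx_v=S^{s'}x_{v'}$ for some $v,v',s'$. Comparing leftmost occurrences of $t$ gives $s'=s$, contrary to step 2. This proves (b).

If (a) failed for infinitely many $N$, the same argument with the identity in place of $f$ would give $x_v=S^{s'}x_{v'}$ with $s'\neq0$. The leftmost $t$ rules this out. ∎

By (a), no slot meets another frame. Refilling any slots of $z$ with words of $V$ gives a point $z'\in X$, by exchangeability and closedness. All old frames survive. A new frame would meet an old slot, contradicting (a) for $z'$. Thus $P(z')=P(z)$.

**Proof of Theorem A(1).** We use the conveyor belt construction of [KR], as in [FRS]. Choose $D$ such that, for some $z$, the set $P(z)$ is bi-infinite with all gaps at most $D$. Identify $V$ with $\{0,1\}^2$, so that each slot holds an upper bit and a lower bit.

In any point, link consecutive elements of $P(z)$ whose distance is at most $D$. Define a permutation $\pi$ of the bit locations as follows. An upper location moves along the link to its right, and a lower location moves along the link to its left. If the required link is absent, the location moves to the other location of the same slot.

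Let $b(e)$ be the bit at location $e$. Let $\alpha\in\Gamma$ act by replacing $b(e)$ with
$$\alpha\bigl((b(\pi^je))_{j\in\mathbb Z}\bigr)_0 .$$
This is a sliding block code on $X$. It preserves $P(z)$ and $\pi$, so these maps form an action of $\Gamma$ by automorphisms. The action is faithful, because a bi-infinite linked chain can carry any sequence of upper bits. ∎

**Proof of Theorem A(2).** Let $f\notin\langle S\rangle$ belong to a normal subgroup $\mathcal N$. Embed $\Gamma$ as above, using Lemma 4 for this $f$ and $N\ge2\rho$. We claim that every $g\in\Gamma$ commutes with $h'=f^{-1}hf$, for every $h\in\Gamma$.

The points $fz$ and $fgz$ differ only within distance $\rho$ of slots of $z$. By (b), every frame of $fz$ survives, with its contents, in $fgz$. Applying this also to $g^{-1}$ shows that these two points have the same frames and contents. Likewise, $z$ and $h'z$ have the same frames and contents.

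On the slots of $z$, both $gh'z$ and $h'gz$ therefore agree with $gz$. Within distance $\rho$ of a slot of $fz$, both agree with $h'z$, since $hfgz$ and $hfz$ agree on the corresponding frame. Elsewhere both agree with $z$. This proves the claim.

Now apply the standard double commutator argument. The element $c=g\,(f^{-1}g^{-1}f)$ lies in $\mathcal N$, and hence so does
$$chc^{-1}h^{-1}=ghg^{-1}h^{-1}.$$
Thus $\mathcal N\supset[\Gamma,\Gamma]$, which contains a non-abelian free group. ∎

## 5. Proof of Theorem B

The implication (2)⇒(3) is immediate. If the subshift of a primitive random substitution has a periodic point, then its automorphism group is residually finite [FRS, §6]. This gives (3)⇒(1).

Assume now that $X$ has no periodic point. By compactness, for each $K$, no sufficiently long legal word has a period at most $K$.

### 5.1 Sites

Put $M=M_q$. All $q$-tiles of a given type have the same length. Since $\theta^q$ is injective, each $x\in\theta^q(X)$ has a unique $q$-parse with a cut at $0$. By compactness, there is $D$ such that $x[-D,D]$ determines the type of the tile starting at $0$.

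Take $lr$ from Lemma 1 for $n=q$, and extend it so that $|l|,|r|>D$. Apply Lemma 4 with $u=lr$, $f=\mathrm{id}$ and $N$ large. Every frame then contains a specified copy of $lr$ to the right of its slot. That copy selects a $q$-parse, namely the one with a cut between $l$ and $r$.

Let $i\in P(x)$, and let $i'$ be the next element of $P(x)$, or $\infty$ if there is none. The *cells of $i$* are the tiles of the selected parse that lie in the gap $[i+k+N,i'-N)$. They and their types can be computed from left to right using only $x[i+k,i')$. Slots and cells are called *sites*.

A *refill* puts a word of $V$ in each slot and a $q$-tile of the original type in each cell. Refilling one slot, or the cells of one $i$, gives a point of $X$. It keeps all old frames, and the other old cells remain tiles of their selected parses. By iteration and closedness, every refill lies in $X$.

Call a refill $x'$ *admissible*, and write $x'\approx x$, if $P(x')=P(x)$. Then $x'$ has the same sites and types as $x$, so $\approx$ is an equivalence relation. By Lemma 4(a), a new frame cannot meet an old slot. Hence admissibility places no condition on the slots, and is a separate condition on the cells of each $i$.

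**Lemma 5.** *Suppose $N$ was chosen large enough. The number of sites in $[i,i+g)$ whose content alone can be changed admissibly tends to infinity with $g$, uniformly in $x$ and $i\in P(x)$.*

*Proof.* Let $J$ be the set of positions $j$ at which a new frame can be created by changing a single cell. Each $j\in J$ arises from at most $k$ cells. Indeed, if there is a mismatch outside the prospective slot, the cell must contain it. Otherwise the cell must meet that slot.

Put $K=2kM$, and suppose two elements of $J$ are at distance $s$ with $0<s\le K$. Then $x$ contains two copies of $x_v[k,k+N)$ at offset $s$, each correct outside one interval of length at most $M$. So this word has a factor with period $s$ and length at least $(N-K-2M)/3$. This is impossible for large $N$.

An interval of length $g'$ in a gap contains at least $g'/M-2$ cells. By the above, at most $g'/(2M)+O(1)$ of them can create a frame. The others can be changed admissibly, by (F3). Finally, a long interval $[i,i+g)$ contains either many slots or a long piece of a gap. ∎

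### 5.2 Nested territories

By *local* we mean computable from a bounded window by a rule that commutes with $S$. The next lemma is a variant of Krieger's marker lemma.

**Lemma 6.** *There are local, $\approx$-invariant sets $P(x)=Q_1(x)\supset Q_2(x)\supset\cdots$ with the following properties. Distinct points of $Q_n(x)$ are at distance at least $n$. For each $p\in Q_n(x)$, the interval $[p-3n,p]$ meets $Q_{n+1}(x)$.*

*Proof.* Let $\hat x\in X$ be the refill using a fixed word in all slots and a fixed tile of each type in all cells. Choose $R$ so that no legal word of length $R$ has a period at most $n$. Colour $p\in Q_n(x)$ by $\hat x[p,p+R)$.

This colouring is $\approx$-invariant. It is local, because every site meeting $[p,p+R)$ belongs to an element of $P(x)$ in that interval. Distinct points at distance at most $n$ have different colours.

First select all points of $Q_n(x)$ that have no predecessor in $Q_n(x)$ within distance $n$. Then go through the colours in order, selecting every point of the current colour that has no selected point within distance $n$. The selected points form $Q_{n+1}(x)$, and they are more than $n$ apart.

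Walk left from $p$ through $Q_n(x)$. Until we meet a selected point, the steps have length at most $n$. So we either meet a selected point in $(p-2n,p]$, or reach an unselected point in $(p-2n,p-n]$. The latter has a selected point within distance $n$. ∎

Put $r_1=1$ and $r_{n+1}=r_n+3n$. For $p\in Q_n(x)$ with successor $p^+\le\infty$, define its *$n$-territory* to be
$$I_n(p)=[p,\min(p^+,p+r_n)).$$
Each $n$-territory has length between $n$ and $r_n$, and lies in an $(n+1)$-territory.

Let $Y_n(x,p)$ be the set of words on $I_n(p)$ obtained by admissibly refilling only the sites contained in $I_n(p)$. This set is local, and different $n$-territories can be refilled independently. For each $n$ only finitely many sets occur. By Lemma 5,
$$\min_{x,p}\#Y_n(x,p)\longrightarrow\infty. \tag{2}$$

### 5.3 A chain of finite groups

Let $H$ be a finite group. An *$H$-rule of level $n$* assigns an action of $H$ on $Y_n(x,p)$ to each pair $(x,p)$. We require the assignment to be local, and to give the same action for $(x,p)$ and $(x',p)$ whenever $x\approx x'$ and $Y_n(x,p)=Y_n(x',p)$. Acting on all territories simultaneously gives a homomorphism $H\to\operatorname{Aut}(X)$.

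For $m>n$, partition $Y_m(x,p)$ according to the contents of the sites not contained in $n$-territories. Each part is a product of sets $Y_n(x',p')$, with one factor for each $n$-territory in $I_m(p)$. The diagonal actions on these products form a rule of level $m$ that defines the same homomorphism.

Call a rule *rich* if each of its $H$-sets contains at least two copies of every transitive $H$-set. A rich rule defines an injective homomorphism. By (2), $\operatorname{Alt}(5)$ has a rich rule.

**Lemma 7.** *Let $H$ be a non-trivial finite perfect group with a rich rule. Its embedding in $\operatorname{Aut}(X)$ extends to a finite perfect group $H'\supsetneq H$ with a rich rule, such that every non-trivial element of $H$ normally generates $H'$.*

*Proof.* Let the rule have level $n$, and let $B$ bound the sizes of its sets. A set $Y_m=Y_m(x,p)$ is a disjoint union of $s$ products, each with $t\ge1$ factors, so $\#Y_m\le sB^t$.

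Every factor has two fixed points and contains every orbit type. So $Y_m$ contains at least $s2^{t-1}$ copies of each transitive $H$-set. By (2), this number tends to infinity uniformly as $m\to\infty$.

Also, at least a proportion $1/B$ of the points of $Y_m$ lie in free orbits. So the number of all orbits is at most $B|H|$ times the number of free orbits.

Let $\mathcal Y$ be a set of representatives of the $H$-sets that have a free orbit and at most $2B|H|$ orbits in total. Put
$$H'=\prod_{Y\in\mathcal Y}\operatorname{Alt}(Y).$$
Since $H$ is perfect, it acts by even permutations, and so it embeds diagonally as a proper subgroup of $H'$. A non-trivial element of $H$ is non-trivial in each of the non-abelian simple factors. It therefore normally generates $H'$.

Let $E$ be the union of two copies of each transitive $H'$-set. For large $m$, every $Y_m$ contains a copy of $E$, viewed as an $H$-set, that uses at most half of its free orbits. In the complement, the number of orbits is at most $2B|H|$ times the number of free orbits. So the complement is a disjoint union of copies of members of $\mathcal Y$.

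Hence the $H$-action on $Y_m$ extends to an $H'$-action containing $E$. Fix one such extension for each of the finitely many pairs consisting of a set of words and an $H$-action that occur at level $m$. This is the required rich rule. ∎

Iterating gives finite groups $H_1\subsetneq H_2\subsetneq\cdots$ in $\operatorname{Aut}(X)$. Every non-trivial element of $H_i$ normally generates $H_j$ for all $j>i$. Their union is infinite and simple, which proves Theorem B. ∎

## 6. Proof of Theorem C

We construct a subshift containing a minimal subshift $Z$ that every automorphism preserves. For a dense set of points with both tails in $Z$, automorphisms fixing $Z$ pointwise will be unable to enlarge the region between the tails.

### 6.1 The substitution

Let $W_j$ be the set of words of length $16$ over $\{a,b\}$ with exactly $j$ letters $b$. Define
$$\beta(a)=W_7,\qquad\beta(b)=W_8W_8,$$
$$\sigma(a)=a^4b^7a^5\in\beta(a),\qquad\sigma(b)=b^2a^8b^{12}a^8b^2\in\beta(b).$$

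Our alphabet is $A=\{a_0,a_+,a_-,b_0,b_+,b_-\}$. Deleting subscripts gives the *base* of a word. A *marking* of a base word adds subscripts so that each of $a_+,a_-,b_+,b_-$ occurs exactly once.

For $c\in\{a,b\}$ and a sign $\epsilon$, let $\tau(c_\epsilon)$ be $\sigma(c)$ with alternating signs on its letters $a$ and, separately, on its letters $b$. Both alternations start with $\epsilon$. Then $\tau$ is a primitive substitution on four letters, and $\tau(a_+)$ begins and ends with $a_+$.

A marking of $\sigma(c)$ is *$\epsilon$-bound* if its four signs agree with the signs of $\tau(c_\epsilon)$ at the same positions. A marking of a word in $\beta(c)$ is *unbound* if it is not $\epsilon$-bound for either sign.

Fix one $\epsilon$-bound marking $\zeta(c_\epsilon)$ for each $c$ and $\epsilon$. Choose $\zeta(b_\epsilon)$ to begin with $b_\epsilon$ and end with $b_{-\epsilon}$. Define
$$\theta(c_\epsilon)=\{\text{unbound markings of words in }\beta(c)\}\cup\{\zeta(c_\epsilon)\},\qquad\theta(c_0)=\theta(c_+)\cup\theta(c_-).$$

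This substitution is compatible and non-degenerate. It is primitive because every image contains all six letters.

The matrix of $\beta$ is $\left(\begin{smallmatrix}9&16\\7&16\end{smallmatrix}\right)$. It is invertible and has Perron eigenvalue $(25+\sqrt{497})/2$. By (F2), the base letter frequencies of every point are given by the Perron eigenvector, so they are irrational. Thus $X$ has no periodic point.

### 6.2 Tiles

For $n\ge1$, an *$n$-tile over $c$* is a word of $\theta^n(c_0)=\theta^n(c_+)\cup\theta^n(c_-)$. It is *free* if it lies in both $\theta^n(c_+)$ and $\theta^n(c_-)$. In any parse, a tile over $c$ may be replaced by any free tile over $c$. The *pure* $n$-tiles are the words
$$\Pi_n(c_\epsilon)=\zeta(\tau^{n-1}(c_\epsilon)).$$

No word of $\beta(a)\cup\beta(b)$ is a proper prefix or suffix of another. By induction, the same holds for $\beta^n(a)\cup\beta^n(b)$. We call this the *bifix property*. It implies that two decompositions into $n$-tiles with a common cut agree wherever both are defined. In particular, a tile has a unique decomposition into *subtiles* of each lower level.

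A *candidate* of level $n+1$ over $c$ is a concatenation of $n$-tiles, its *constituents*, over letters that spell a word of $\beta(c)$. It is *bad* if, for some $e\in\{a,b\}$, all its constituents over $e$ equal one and the same pure tile.

**Lemma 8.** *We have $\Pi_n(c_\epsilon)\in\theta^n(c_\epsilon)\setminus\theta^n(c_{-\epsilon})$, and all other $n$-tiles are free. A candidate is a tile if and only if it is not bad.*

*Proof.* The first assertion holds for $n=1$. Assume it for $n$, and consider a candidate whose constituents lie over $w\in\beta(c)$.

Say that a marking of $w$ *fits* if each of its signs $\eta$ sits at a constituent that is free, or pure of sign $\eta$. The candidate lies in $\theta^{n+1}(c_\epsilon)$ exactly when some marking in $\theta(c_\epsilon)$ fits. Some marking fits exactly when the candidate is not bad.

For $\Pi_{n+1}(c_\epsilon)$, the fitting markings are exactly the $\epsilon$-bound ones. This proves the assertion about pure tiles.

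It remains to show that a non-bad candidate with no unbound fitting marking is pure. For such a candidate, $w=\sigma(c)$. The marks on the letters $a$ and on the letters $b$ can be chosen independently. So all fitting markings are $\epsilon$-bound for the same $\epsilon$.

Since the candidate is not bad, each pure constituent receives its sign in some fitting marking. It therefore has the sign prescribed by $\tau(c_\epsilon)$.

Suppose the constituent at position $i$ is free. Choose another position $j$ with the same base letter and the same prescribed sign $\eta$. There is a fitting marking with $\eta$ at $j$ and $-\eta$ at $i$. This marking is unbound, a contradiction. So the candidate is $\Pi_{n+1}(c_\epsilon)$. ∎

In particular, there are at least two free $n$-tiles over each letter. Any two $n$-tiles are consecutive constituents of some free $(n+1)$-tile over $a$: take the other constituents to be free. Hence any finite list of tiles occurs, in order, as disjoint subtiles of one tile.

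Call a tile *$m$-forcing* if, for each $0\le j<m$, it has $18$ consecutive level-$j$ subtiles over $a$. Here level-$0$ subtiles are letters. Such tiles exist by the preceding paragraph, since $b^7a^9,a^9b^7\in\beta(a)$.

**Lemma 9.** *If $x\in X$ contains an $m$-forcing tile $F$, then every $m$-parse of $x$ has cuts at both ends of $F$.*

*Proof.* In a concatenation of words from $W_7\cup W_8$, the word $a^{18}$ can occur only when its midpoint separates two words of $W_7$.

Suppose the level-$j$ refinement of the parse agrees with the decomposition of $F$. Then the $18$ subtiles force a common cut at level $j+1$. The bifix property gives agreement on all of $F$ at level $j+1$. The lemma follows by induction. ∎

Let $Z\subset X$ be the subshift generated by the pure tiles. It is a morphic image of the subshift of $\tau$, so it is minimal and has linear complexity.

Let $L$ be the left-infinite word ending in every $\Pi_n(a_+)$, and let $R$ be the right-infinite word beginning with every $\Pi_n(a_+)$. For each $n$, both are concatenations of pure $n$-tiles. We call these tiles *standard*.

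In a concatenation of $\sigma(a)$ and $\sigma(b)$, the factors $ab^7a$ and $ab^{12}a$ occur only at their positions inside $\sigma(a)$ and $\sigma(b)$, respectively. By induction on the level, **every occurrence of a pure tile in $L$ or $R$ is standard**.

For a free tile $w$ over $a$, put $x_w=LwR$.

**Lemma 10.** *For all large $m$, $wR$ begins with a free $m$-tile over $a$, and $Lw$ ends with one. The points $x_w$ lie in $X$, and their shifts are dense in $X$.*

*Proof.* Let $w$ have level $n$. The $n$-tiles of $wR$ lie over the sequence $a\sigma^\infty(a)$. Regroup them by cutting after the fifteenth constituent of each standard $(n+1)$-tile.

The first fifteen letters of $\sigma(a)$, and of $\sigma(b)$, contain exactly seven letters $b$. So the groups are candidates, and they again lie over $a\sigma^\infty(a)$.

No group is bad, since the first fifteen letters of each $\tau$-image contain all four signed letters. No group is pure, since the words spelled by their constituents begin with $a^5$, $ab$ or $b^7$. So all groups are free tiles. Repeating the same grouping gives free tiles at every higher level.

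The argument for $Lw$ is the mirror image. The last fifteen letters of each $\sigma$-image contain seven letters $b$, and the words spelled by the groups end in $a^6$, $ba$ or $b^7$.

Thus $x_w$ is exhausted by concatenations of two $m$-tiles, and these are legal. Finally, every legal word lies in a tile, and hence in a free tile over $a$. ∎

### 6.3 Rigid points

Write $x\sim x'$ if $x$ and $x'$ agree outside a finite interval $I$ and their words on $I$ are exchangeable. This is an equivalence relation.

Automorphisms preserve it. Indeed, let $f$ and $f^{-1}$ have radius $\rho$, and let $I'$ be the $3\rho$-neighbourhood of $I$. If $z$ agrees with $fx$ on $I'$, then applying $f^{-1}$, the exchange on $I$, and $f$ replaces $(fx)|_{I'}$ by $(fx')|_{I'}$ and changes nothing else. The same holds with $x$ and $x'$ interchanged.

Call $x$ *rigid* if its $\sim$-class is finite. Automorphisms preserve rigidity.

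**Lemma 11.** *Each $x_w$ is rigid.*

*Proof.* We show that every $x'\sim x_w$ agrees with $x_w$ on $R$. The argument for $L$ is its mirror image, and together they prove the lemma.

Suppose $x'$ differs from $x_w$ on $R$. For large $m$, let $T$ be the $m$-tile over $a$ that ends $Lw$, and let $U=\Pi_m(a_+)$ be the tile that begins $R$. We may assume that the interval of exchange lies in $TU$ and misses the last $1$-tile of $U$. Let $T'U'$ be the corresponding word of $x'$, with $|U'|=|U|$. Then $U'\ne U$, and $TU$ and $T'U'$ are exchangeable.

First, place $T$ and $U$ as consecutive subtiles in a large tile, between two $m$-forcing subtiles. Exchange $TU$ for $T'U'$, and take an $m$-parse of a point containing the result. By Lemma 9 and the bifix property, $T'U'$ is a concatenation of $m$-tiles.

For $m\ge2$, an $m$-tile over $b$ is more than twice as long as one over $a$. So $T'$ and $U'$ are tiles over $a$. The tile $U'$ differs from $U$ but has the same last $1$-tile. It is therefore not pure, and so it is free.

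Next, form two candidates with constituents over $\sigma(a)$:

- $C_1$ has last constituent $T'$, and its other constituents are free.
- $C_2'$ has first constituent $U'$, its other constituents over $a$ equal $U$, and its constituents over $b$ are free.

Both are tiles by Lemma 8. Place them as consecutive subtiles in a large tile, with an $(m+1)$-forcing subtile to their right.

Exchanging $T'U'$ for $TU$ gives a legal word in which $C_2'$ has become a bad candidate $C_2$. By Lemma 9 and the bifix property, an $(m+1)$-parse of a point containing this word has a cut at the right end of $C_2$. By the bifix property of base words, the tile ending there is $C_2$ itself. This contradicts Lemma 8. ∎

**Lemma 12.** *Every $f\in\operatorname{Aut}(X)$ satisfies $fZ=Z$.*

*Proof.* Fix $n$, and take $lr$ from Lemma 1. By Lemma 10, some shift $x$ of some $fx_w$ satisfies $x[-|l|,|r|)=lr$. This point is rigid, and its $\omega$-limit set is $fZ$.

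Take an $n$-parse of $x$ with a cut at $0$. Suppose it has a free tile to the right of $r$, ending at position $j$. Replace that tile by a different free tile over the same letter, obtaining $x'$.

Any point agreeing with $x$ or $x'$ on $[-|l|,j)$ has an $n$-parse with a cut at $0$. By the bifix property, that parse contains the tile in question. Hence $x'\sim x$.

Since $x$ is rigid, all but finitely many tiles on the right must be pure. So $fZ$ contains a pure $n$-tile, for every $n$. As $\tau$ is primitive, $Z\subset fZ$. Minimality of $fZ$ gives equality. ∎

**Lemma 13.** *Suppose $x\in X\setminus Z$ is rigid and differs from $x_w$ in only finitely many positions. Then $x$ agrees with $x_w$ outside $w$.*

*Proof.* Suppose that $x$ differs from $x_w$ on $R$. The case of $L$ is the mirror image. Let $J$ be a finite interval containing $w$ and all the differences. Let $B$ be a standard $1$-tile of $R$ far to the right of $J$. Below, "contains $B$" refers to this occurrence.

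*Claim 1: for some $k$, no pure $k$-tile occurring in $x$ contains $B$.*

Otherwise, choose such a tile $T_k$ for every $k$. Since $x\notin Z$, these tiles cannot exhaust $x$. So along a subsequence, one endpoint is constant.

Suppose the left endpoint is constant. For large $k$, all constituents of $T_k$ except the first lie to the right of $J$, so they are standard. The letters below them include the factor $ab^7a$ or $ab^{12}a$. Hence $T_k$ occupies the position of a standard $k$-tile of $R$ over the same letter. The two tiles have the same last constituent, so they are equal.

For large $k$, the standard $k$-tile containing $B$ is the first one in $R$, and it contains a position where $x$ differs from $x_w$. This is a contradiction.

If the right endpoint is constant, the same argument shows that $T_k$ occupies the position of a standard tile of $L$. Then it cannot contain $B$.

*Claim 2: if $B$ is far enough to the right, no bad candidate occurring in $x$ contains $B$.*

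Consider such a candidate, with constituents of level $j$. For some $e$, it has at least seven constituents over $e$, all equal to one pure tile. If the candidate meets $J$, then $j$ is so large that at most two constituents meet $J$. In every case, three successive constituents over $e$ lie on the same side of $J$, and so they are standard.

Between two successive ones, the candidate has no $j$-tile over $e$. Since the matrix of $\beta$ is invertible, the base Parikh vector of the intervening word shows that the standard decomposition has none either.

Thus three successive standard $j$-tiles over $e$ have the same sign. This is impossible: signs alternate within each $\tau$-image, and each image has at least seven letters over $e$.

*Conclusion.* Replace $B$ by a free $1$-tile $B'$ over the same letter, obtaining $x'$. We show that $x'\sim x$.

Take $k$ from Claim 1. Let $I$ be an interval containing the $M_k$-neighbourhood of $B$, and also containing a standard pair $\zeta(b_+)\zeta(b_-)$ to the right of $B$. Let $y\in X$ agree with $x$ or $x'$ on $I$, and refine a $k$-parse of $y$ to all lower levels.

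The junction $b_-b_-$ of the standard pair is a level-$1$ cut, because a $1$-tile contains $b_-$ only once. By the bifix property, $B$ or $B'$ is a $1$-tile of the parse. Consider its ancestors at levels $1,\dots,k$.

If we change $B$ to $B'$, Lemma 8 shows inductively that every ancestor becomes a free tile. If we change $B'$ to $B$, each changed ancestor occurs in $x$ and contains $B$. By Claim 2 and Lemma 8, each is a tile, and by Claim 1 the one at level $k$ is free.

In both cases, a tile of the $k$-parse is replaced by a free tile over the same letter. So the result lies in $X$, and $x'\sim x$. There are infinitely many choices of $B$, which contradicts the rigidity of $x$. ∎

### 6.4 Residual finiteness

By Lemma 12, restriction gives a homomorphism $\operatorname{Aut}(X)\to\operatorname{Aut}(Z)$. Let $G$ be its kernel.

Every factor of $L$ or $R$ occurs in $Z$. So for $f\in G$, the point $fx_w$ differs from $x_w$ in only finitely many positions. It is rigid by Lemma 11. If $x_w\in Z$, it is fixed by $G$. Otherwise $fx_w\notin Z$, and Lemma 13 shows that $fx_w$ agrees with $x_w$ outside $w$.

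Thus every $x_w$, and each of its shifts, has a finite $G$-orbit. These points are dense, so the actions on their finite orbits separate the elements of $G$. Hence $G$ is residually finite.

For a minimal subshift $Z$ of linear complexity, $\langle S\rangle$ has finite index in $\operatorname{Aut}(Z)$ [CK, DDMP]. Since $Z$ is infinite, $\langle S\rangle\cap G$ is trivial. Therefore $\langle S\rangle G\cong\mathbb Z\times G$ is a residually finite subgroup of finite index in $\operatorname{Aut}(X)$. It follows that $\operatorname{Aut}(X)$ is residually finite, which proves Theorem C. ∎

In particular, this automorphism group has no infinite simple subgroup, although it contains $\Gamma$ by Theorem A.
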